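\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\begin{center}
{\LARGE\bf Exact Entropy Cost of\\ Diffeomorphism on Black Hole Horizon\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Local time-shifts and diffeomorphisms of a black hole horizon carry non-vanishing charges. We determine which of these transformations gravitational waves can produce in a given time, with no expansion in the amplitude. The answer is an explicit, sharp lower bound on the growth of each area element. In particular, a diffeomorphism with Beltrami coefficient $\mu$ requires the horizon to be sheared for a time longer than $-\kappa^{-1}\ln(1-|\mu|^2)$, whatever energy is supplied. The local time-shift is unrestricted.
\end{abstract}

\section{Introduction}

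The symmetry of the black hole horizon has long been studied as a possible origin of the Bekenstein-Hawking entropy \cite{C}. Hotta, Sasaki and Sasaki \cite{HSS} gave boundary conditions under which the local time-shifts and all diffeomorphisms of the horizon sphere have finite, integrable charges. They showed that these charges vary over the transformed Schwarzschild metrics, so the transformations are not gauge. The charges have since been extended to rotating horizons, to higher dimensions and to dynamical null surfaces \cite{DGGP,CFP,GP,AG}.

A non-vanishing charge does not tell us whether any physical process performs the transformation. This is the problem of black hole memory, formulated geometrically by Rahman and Wald \cite{RW}. The memory has been computed at linear order for a shock wave \cite{HPS,DG} and, recently, for a plunging particle \cite{CD}. It has been studied numerically for nonlinear wave packets \cite{N}. Exact transitions between null cones and horizons are constructed by characteristic gluing \cite{ACR,CR,KU}, which Czimek has now carried far from the perturbative regime in vacuum \cite{Cz}. To our knowledge, the set of transitions that are possible in a given time has not been determined.

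In this paper we determine that set, for every horizon topology and every spacetime dimension from four upward. We find the least growth of the area element that is compatible with a given change of the horizon metric. Every larger growth is then realized by a smooth solution of the vacuum equations on the horizon, with arbitrary diffeomorphism charges at both ends. For the representation found in \cite{HSS}, this gives the exact mass needed to reach each of its elements.

Two ingredients have precedents. The slow limit of our bound has the form of the thermodynamic length inequality \cite{SB}, which was applied to equilibrium black hole parameters in \cite{G}. Our construction uses rotating pulses of shear, which also supply the angular momentum in \cite{Cz}. The new results are the exact nonlinear threshold and the proof that it is the only obstruction.

\section{Bound on Deformation of Horizon}

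In this section we define the transitions and derive the bound. Let $\mathbb{R}\times S$ be a smooth null hypersurface, where $S$ is a closed manifold of dimension $n\geq2$. We use coordinates $(v,x^A)$ with $x^A$ constant along the generators. The normal $\ell=\partial_v$ obeys $\nabla_\ell\ell=\kappa\ell$ with a fixed $\kappa>0$. In the notation of \cite{HSS}, $\kappa=1/(2\epsilon)$.

Each cut $v=$ const carries a metric $q$ and a one-form $\omega$. The latter is defined by requiring $\nabla_X\ell-\omega(X)\ell$ to be tangent to the cut whenever $X$ is. We call $(q,\omega)$ a state. On a non-expanding horizon, the charge of a time-shift $T$ and a vector field $V$ on $S$ is, with the sign convention of \cite{HSS},
\begin{equation}
Q[T,V]=-\frac{1}{8\pi G}\int_S\left(\kappa T+\omega(V)\right)dA
\label{Q}
\end{equation}
(see also \cite{DGGP,CFP}).

Put $\tau=\kappa v$ and denote $\partial_\tau$ by a dot. Fix an initial metric $q_-$ and write $q=r^2\gamma$, where $\gamma$ has the same volume element as $q_-$. Define
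\[
y=\frac{\dot r}{r},\qquad \Sigma=\frac12\gamma^{-1}\dot\gamma,\qquad W=\frac1n\tr\Sigma^2,\qquad \bar r=r-\dot r .
\]
The expansion is $n\kappa y$ and the shear is $\kappa\Sigma$. In vacuum, with any cosmological constant, these fields obey the Raychaudhuri and Damour equations \cite{GJ,AG}:
\begin{align}
&\ddot r-\dot r+Wr=0,\qquad\text{that is,}\qquad \dot y=y-y^2-W, \label{R}\\
&\partial_\tau(r^n\omega)=(n-1)\,r^n\,dy-\mathrm{div}_\gamma(r^n\Sigma). \label{D}
\end{align}
Here $d$ is the differential on $S$, and $\gamma(\tau)$ is free data. Matter adds $R_{\mu\nu}\ell^\mu\ell^\nu/(n\kappa^2)$ to $W$ in eqn (\ref{R}).

By a \emph{process of duration $s$} from $(q_-,\omega_-)$ to $(q_+,\omega_+)$ we mean a smooth solution with $r>0$ and the following properties.
\begin{itemize}
\item The shear, and the matter flux if there is any, vanish outside $0\leq\tau\leq s$.
\item The state tends to $(q_-,\omega_-)$ as $\tau\to-\infty$.
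\item The state equals $(q_+,\omega_+)$ for $\tau\geq s$.
\end{itemize}
For $\tau\leq0$ we then have
\begin{equation}
r=1+\beta(x)e^\tau,\qquad \bar r=1 .
\label{past}
\end{equation}
The growing term is the usual advance growth of an event horizon. Note that $e^\tau$ is an affine parameter vanishing at the past end. Hence $s$ is the logarithm of a ratio of affine parameters, and the elapsed time $v$ is $s/\kappa$.

We compare the two metrics along the generators, as in \cite{RW}:
\begin{equation}
q_+=e^{2E}\,q_-e^{2H},\qquad \delta^2=\frac1n\tr H^2,\qquad\delta\geq0 .
\label{EH}
\end{equation}
Here $H$ is traceless and self-adjoint for $q_-$, and $q_-e^{2H}$ means $q_-(e^{2H}\cdot,\cdot)$. The area element grows by the factor $e^{nE}$, while $\delta$ measures the change of shape.

The cost function is given in parametric form. For $0<c\leq1$ define $\Lambda>0$, $\delta_c$ and $E_c$ by
\begin{align}
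&\cosh\Lambda+c\sinh\Lambda=e^{s/2},\qquad \delta_c=\sqrt{1-c^2}\,\Lambda, \label{par1}\\
&E_c=-c\Lambda+\ln\left(\cosh\Lambda+\frac{1+c^2}{2c}\sinh\Lambda\right). \label{par2}
\end{align}
Since $d\Lambda/dc<0$, the function $\delta_c^2$ has negative derivative on $(0,1]$. At $c=1$ we have $\delta_c=E_c=0$. As $c\to0$, $E_c$ diverges and $\delta_c$ increases to
\begin{equation}
\delta_{\max}(s)=\mathrm{arccosh}\,e^{s/2}.
\end{equation}
We put $\cE(\delta_c,s)=E_c$, and $\cE(\delta,s)=+\infty$ for $\delta\geq\delta_{\max}(s)$.

\begin{theorem}
(a) Assume the null energy condition. Every process of duration $s$ satisfies
\begin{equation}
\delta<\delta_{\max}(s),\qquad E\geq\cE(\delta,s)
\label{main}
\end{equation}
at every point of $S$. The second inequality is strict wherever $\delta>0$.

(b) Conversely, let $q_\pm$ be any smooth metrics with $E>\cE(\delta,s)$ at every point, and let $\omega_\pm$ be any smooth one-forms. Then there is a vacuum process of duration $s$ from $(q_-,\omega_-)$ to $(q_+,\omega_+)$.
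\end{theorem}

Thus, when every area element grows, $E>\cE(\delta,s)$ is necessary and sufficient. We prove part (a) here and part (b) in the next section.

Fix a generator. Let $r>0$ solve eqn (\ref{R}) on $[0,s]$ with any continuous $W\geq0$, and suppose that $y(s)=0$ and $\bar r(0)>0$. Define
\begin{equation}
L=\int_0^s\sqrt W\,d\tau,\qquad
I=\ln\frac{r(s)}{\bar r(0)}=\int_0^s y\,d\tau-\ln\bigl(1-y(0)\bigr).
\label{LI}
\end{equation}
In a process, $I=E$ by eqn (\ref{past}). Also $L\geq\delta$. Indeed, $\tr\Sigma^2/n$ is the squared speed of $\gamma$ in the invariant metric on positive matrices, for which the distance between the endpoints is $\delta$ \cite{B}. Matter can only increase $L$.

Let us first exhibit the optimal solutions. Put
\[
p=\frac{1-c}{1+c}\,e^{-\Lambda},\qquad z=e^{\tau-s/2},
\]
\begin{equation}
g(\tau)=\frac{(z-p)(1-pz)}{(1-p^2)z}=\frac{1+p^2-2p\cosh(\tau-s/2)}{1-p^2}.
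\end{equation}
The definition of $\Lambda$ reads $2e^{s/2}=(1+c)(e^\Lambda+p)$, which implies
\[
1-pe^{s/2}=e^{-\Lambda}(e^{s/2}-p)=\tfrac12(1+c)(1-p^2).
\]
Hence $g>0$ on $[0,s]$, and substitution gives
\begin{align}
&g^2-2g\ddot g+\dot g^2=1,\qquad g(0)-\dot g(0)=g(s)+\dot g(s)=c, \label{g1}\\
&\int_0^s\frac{d\tau}{g}=\left[\ln\frac{z-p}{1-pz}\right]_{\tau=0}^{\tau=s}=2\Lambda, \label{g2}\\
&g(0)=g(s)=e^{-s/2}\left(c\cosh\Lambda+\tfrac12(1+c^2)\sinh\Lambda\right). \label{g3}
\end{align}
By eqn (\ref{g1}), the pair
\begin{equation}
y_c=\frac{g+\dot g-c}{2g},\qquad W_c=\frac{1-c^2}{4g^2}
\label{opt}
\end{equation}
solves eqn (\ref{R}), with $y_c(s)=0$ and $1-y_c(0)=c/g(0)$. By eqns (\ref{g2}) and (\ref{g3}), it has
\[
L=\delta_c,\qquad I=\frac s2-c\Lambda+\ln\frac{g(0)}{c}=E_c .
\]

Now take a general solution. Multiply $W=y-y^2-\dot y$ by $g$, integrate by parts, and use $g+\dot g=c+2gy_c$. This yields
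\begin{equation}
\int_0^s gW\,d\tau-cI=\int_0^s g\left[y_c^2-(y-y_c)^2\right]d\tau+g(0)y(0)+c\ln\bigl(1-y(0)\bigr).
\end{equation}
The boundary terms are concave in $y(0)$ and are largest at $y(0)=y_c(0)$. The whole right-hand side is therefore largest for $y=y_c$, where the left-hand side equals $(1-c^2)\Lambda/2-cE_c$. The Cauchy-Schwarz inequality and eqn (\ref{g2}) now give
\begin{equation}
L^2\leq2\Lambda\int_0^s gW\,d\tau\leq\delta_c^2+2c\Lambda\,(I-E_c)
\qquad\text{for every }c\in(0,1].
\label{key}
\end{equation}

Choosing $c$ so small that $E_c>I$, we get $L<\delta_{\max}$. Choosing $c$ with $\delta_c=L$, we get
\begin{equation}
I\geq\cE(L,s).
\label{IL}
\end{equation}
Applying eqn (\ref{key}) to the optimal solutions themselves shows that, for $\delta<\delta_{\max}$,
\begin{equation}
\cE(\delta,s)=\max_{0<c\leq1}\left[E_c+\frac{\delta^2-\delta_c^2}{2c\Lambda}\right].
\label{env}
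\end{equation}
So $\cE$ is increasing and convex in $\delta$, and eqn (\ref{main}) follows from $L\geq\delta$.

Finally, suppose that $E=\cE(\delta,s)$ with $\delta>0$. For $\delta_c=\delta$, both inequalities in eqn (\ref{key}) are then equalities. This makes $W$ a non-zero multiple of $g^{-2}$, which is impossible because a smooth process has $W(0)=0$. Part (a) is proved.

The choice $c=1$ in eqn (\ref{env}) gives the simple bound $E\geq\delta^2/s$. Eqns (\ref{par1}) and (\ref{par2}) show that $\cE\simeq\delta^2/s$ as $s\to\infty$ at fixed $\delta$. At finite $s$, however, the exact cost diverges at a finite deformation. The optimal shear jumps at both ends, as optimal protocols do in stochastic thermodynamics \cite{SS}.

\section{Realization by Gravitational Waves}

In this section we prove part (b) by constructing $\gamma(\tau)$. We solve eqn (\ref{R}) backward from $r(s)=e^E$, $\dot r(s)=0$. It is convenient to write that equation as
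\begin{equation}
\dot{\bar r}=Wr,\qquad \partial_\tau(e^{-\tau}\dot r)=-e^{-\tau}Wr,\qquad r=\bar r+\dot r .
\label{sys}
\end{equation}
As long as $\bar r$ remains positive, we have $r>0$ and $\dot r\geq0$. Moreover $\dot r>0$ at all times earlier than one at which $W>0$. The solution depends continuously on $W$ in the $L^1$ norm, uniformly on $S$.

We must arrange $\bar r(0)=1$ and the correct value of $\omega(s)$. By compactness there is $\eta>0$ such that $E>\cE(\delta,s-3\eta)$ everywhere. We fill four time intervals, starting with the latest. Below, a bump is a non-zero, non-negative smooth function of $\tau$ supported inside the interval under discussion.

\medskip\noindent
{\bf Change of shape, on $[3\eta,s]$.}
Use the optimal solution of duration $s-3\eta$, translated to this interval, with $c(x)$ fixed by $\delta_c=\delta(x)$. The function $c(x)$ is smooth, because $\delta^2$ is smooth and $d\delta_c^2/dc\neq0$. Put
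\[
\gamma=q_-e^{2fH},\qquad \dot f=\frac1{2\Lambda g},\qquad f(3\eta)=0 .
\]
Then $f(s)=1$ and $W=\delta^2\dot f^2=W_c$. Hence
\[
\bar r(3\eta)=e^{E-\cE(\delta,s-3\eta)}>1 .
\]
Cut $\dot f$ off smoothly near the two ends, and rescale it so that its integral is again one. The change of $W$ in $L^1$ can be made uniformly small, so $\bar r(3\eta)>1$ persists.

\medskip\noindent
{\bf A weak pulse, on $[2\eta,3\eta]$.}
Choose finitely many traceless self-adjoint fields $H_j$ with no common zero, and bumps $u_j$ with disjoint supports. Put
\begin{equation}
\gamma=q_-\exp\Bigl(2\sqrt\xi\sum_ju_jH_j\Bigr),\qquad W=\xi W_0,\qquad W_0=\frac1n\sum_j\dot u_j^2\,\tr H_j^2 .
\label{heat}
\end{equation}
There is no generator on which $W_0$ vanishes identically. For a small constant $\xi>0$, we thus have both $\dot r>0$ and $\bar r>1$ at $\tau=2\eta$.

\medskip\noindent
{\bf Rotating pulses, on $[\eta,2\eta]$.}
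We first describe one pulse. Let $e_1,e_2$ be orthonormal vector fields for $q_-$ on an open set $U\subset S$. On the plane they span define
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Z(\tau)=\begin{pmatrix}\cos\tau&\sin\tau\\ \sin\tau&-\cos\tau\end{pmatrix},
\]
and extend both by zero on its orthogonal complement. Let $Y$ be a time-independent traceless symmetric matrix on the same plane, and let $u_1,u_2$ be bumps with disjoint supports. Put
\begin{equation}
\gamma=q_-\exp\bigl(2a\,u_1Z+2a\,u_2Y\bigr).
\end{equation}
Using $\dot Z=JZ$ and $ZJZ=-J$, we find
\[
\Sigma=a\dot u_1Z+\tfrac14\sinh(4au_1)\,JZ+a\dot u_2Y+\tfrac12\sinh^2(2au_1)\,J .
\]
The integral over the pulse therefore splits as
\begin{equation}
M=\int r^n\Sigma\,d\tau=M_\perp+hJ,\qquad h=\frac12\int r^n\sinh^2(2au_1)\,d\tau ,
\end{equation}
where $M_\perp$ is traceless and symmetric on the plane.

Both $M_\perp/a$ and $\tilde h=h/a^2>0$ are smooth functions of $a$, $Y$ and the values of $(r,\dot r)$ at the later end of the pulse. At $a=0$,
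\[
M_\perp/a=-\int\partial_\tau(r^n)\,(u_1Z+u_2Y)\,d\tau .
\]
Since $\dot r>0$, this is an invertible affine function of $Y$. By the implicit function theorem, the equations $a\tilde h^{1/2}=b$ and $M_\perp/a=0$ have a smooth solution $(a,Y)$ for all small $b$. The allowed range of $b$ is uniform when the end values lie in a compact subset of $\{\dot r>0,\ \bar r>0\}$. We obtain a pulse with
\begin{equation}
M=b^2J,\qquad W=O(b^2).
\label{M}
\end{equation}
If $b(x)$ is smooth and compactly supported in $U$, the pulse extends smoothly to $S$ by $\gamma=q_-$.

Now rotate the whole pulse by an angle $\psi(x)$:
\[
\gamma\to O^T\gamma O,\qquad O=e^{\psi J}.
\]
The rotated pulse still begins and ends at $q_-$. Since $\Sigma\to O^{-1}\Sigma O$, the functions $W$ and $r$ are unchanged, however large $\psi$ is.

To find the effect on $\omega$, use local coordinates with $\det q_-=1$. In these coordinates
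\[
\mathrm{div}_\gamma(r^n\Sigma)_A=\partial_B\bigl(r^n\Sigma^B{}_A\bigr)-\tfrac12r^n\,\tr(\Sigma\gamma^{-1}\partial_A\gamma).
\]
Because $\Sigma$ is self-adjoint for $\gamma$, the rotation adds $2\,\tr(\Sigma\,\partial_AO\,O^{-1})$ to the last trace. By eqn (\ref{D}), the final value of $r^n\omega_A$ changes by
\[
-\partial_B\bigl(O^{-1}MO-M\bigr)^B{}_A+\tr(M\,\partial_AO\,O^{-1}).
\]
The first term vanishes by eqn (\ref{M}). For the second, $J$ commutes with $e^{t\psi J}$ and $\tr J^2=-2$ is constant, so
\[
\tr(J\,\partial_AO\,O^{-1})=\tr\bigl(J\,\partial_A(\psi J)\bigr)=-2\partial_A\psi .
\]
The change is thus exactly linear in the angle:
\begin{equation}
\Delta(r^n\omega)=-2b^2\,d\psi .
\label{lin}
\end{equation}

We use finitely many such pulses. Cover $S$ by sets $U_i$ of the above type, and choose smooth $\chi_i$ compactly supported in $U_i$ with $\sum_i\chi_i^2=1$. Embed $S$ in $\mathbb{R}^k$ so that all the coordinates $X_1,\dots,X_k$ are positive on $S$, and put $X_0=1$. For each pair $(i,j)$, place one pulse with
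\[
b=b_0\,\chi_i\sqrt{X_j},\qquad j=0,\dots,k,
\]
in its own subinterval of $[\eta,2\eta]$. The pulses are constructed one after another, backward in time. For a small constant $b_0>0$ this is possible, and $\bar r(\eta)>1$ still holds. The angles are left free for the moment.

\medskip\noindent
{\bf Adjustment of the area, on $[0,\eta]$.}
Use eqn (\ref{heat}) again, now with $\xi$ to be determined on each generator. Let $[0,\xi_1)$ be the largest interval of values of $\xi$ for which $\bar r$ stays positive on $[0,\eta]$. On this interval $0<y<1$, and eqn (\ref{sys}) gives
\begin{equation}
\ln\bar r(0)=\ln\bar r(\eta)-\xi\int_0^\eta\frac{W_0}{1-y}\,d\tau .
\label{tune}
\end{equation}
The derivative $w=\partial_\xi y$ obeys $\dot w=(1-2y)w-W_0$ with $w(\eta)=0$, so $w\geq0$ on $[0,\eta]$. Hence $\partial_\xi\bar r(0)<0$.

Furthermore, $\bar r(0)\to0$ as $\xi\to\xi_1$. If $\xi_1=\infty$, this follows from eqn (\ref{tune}). If $\xi_1$ is finite, it follows from continuity, since $\bar r$ is smallest at $\tau=0$. There is therefore a unique $\xi(x)\in(0,\xi_1)$ with $\bar r(0)=1$, and it is smooth by the implicit function theorem. Setting $\gamma=q_-$ for $\tau\leq0$, we obtain eqn (\ref{past}) with $\beta>0$.

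\medskip
It remains to choose the angles. Integrate eqn (\ref{D}) from $\omega_-$ with all angles zero. The integral converges, since the source is $O(e^\tau)$ in the past. Write the mismatch as
\[
e^{nE}\bigl(\omega_+-\omega(s)\bigr)=\sum_{j=1}^k\alpha_j\,dX_j
\]
with smooth $\alpha_j$, which is possible because $X$ is an embedding. Rotate the pulse $(i,j)$ by $\psi_j$, where
\begin{equation}
\psi_j=\frac{\alpha_j}{2b_0^2}\quad(j\geq1),\qquad \psi_0=-\sum_{j=1}^kX_j\psi_j .
\end{equation}
By eqn (\ref{lin}), the total change is
\[
-2b_0^2\sum_{j=0}^kX_j\,d\psi_j=2b_0^2\sum_{j=1}^k\psi_j\,dX_j=\sum_{j=1}^k\alpha_j\,dX_j .
\]
So $\omega(s)=\omega_+$, and Theorem 1 is proved. Note that $r$, and in particular $\beta$, does not depend on $\omega_\pm$.

\section{Memory of Black Hole Solutions}

In this section we take $S=S^2$ and apply the result to the representation of \cite{HSS}. Let $\sigma$ be the unit round metric. A local time-shift $P$ and a diffeomorphism $\Phi$ take the Schwarzschild horizon of mass $m$ to the state
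\begin{equation}
q=(2Gm)^2\,\Phi^*\sigma,\qquad \omega=\kappa\,dP .
\label{orbit}
\end{equation}
Substituting this in eqn (\ref{Q}) reproduces the charges of \cite{HSS}.

The early part of our process can be made exactly Schwarzschild. Take $q_-=(2Gm_-)^2\sigma$ and $\omega_-=d\ln\beta$, which is allowed because $\beta$ does not depend on $\omega_-$. For $\tau\leq0$, eqns (\ref{D}) and (\ref{past}) give $\omega=r^{-1}d\ln\beta$. These are the data of a spherical outgoing light cone outside the initial black hole, whose round cuts are $\tau+\ln\beta=$ const. As the final state take
\[
q_+=(2Gm_+)^2\Phi^*\sigma,\qquad \omega_+=\omega_-+\kappa\,dP .
\]
The late round cuts then differ from the early ones by $P$, and the generators are rearranged by $\Phi$. The pair $(P,\Phi)$ is the memory of the process.

Let $\mathcal J$ be the Jacobian of $\Phi$, let $K\geq1$ be the ratio of its principal stretches, and let $|\mu|=(K-1)/(K+1)$ be the modulus of its Beltrami coefficient. Eqn (\ref{EH}) gives
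\[
E=\ln\frac{m_+}{m_-}+\frac12\ln\mathcal J,\qquad \delta=\frac12\ln K,\qquad \cosh^2\delta=\frac1{1-|\mu|^2}.
\]
By Theorem 1, \emph{the memory $(P,\Phi)$ is produced by a vacuum process of duration $s$ whenever}
\begin{equation}
s>\max_{S^2}\ln\frac1{1-|\mu|^2}
\qquad\text{and}\qquad
\frac{m_+}{m_-}>\max_{S^2}\ \mathcal J^{-1/2}\,e^{\cE(\frac12\ln K,\,s)} .
\label{BH}
\end{equation}
\emph{If the first inequality fails or the second is reversed, no process obeying the null energy condition produces it.}

The time-shift $P$ does not appear in these conditions. A conformal $\Phi$ is limited only by the area theorem. Every other $\Phi$ needs a minimum time that no supply of energy can shorten. Theorem 1 treats a final Kerr state in the same way, with its metric used for $q_+$.

The area-preserving maps were singled out in \cite{HSS} as a possible source of degeneracy. As an example, take the twist $\Phi(\theta,\phi)=(\theta,\phi+\nu\cos\theta)$. It has $\mathcal J=1$ and $\sinh\delta=\frac12|\nu|\sin^2\theta$. It can therefore be produced if and only if $s>\ln(1+\nu^2/4)$. The infimum of $\ln(m_+/m_-)$ is then $\cE(\mathrm{arcsinh}(|\nu|/2),s)$.

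These solutions do occur in vacuum spacetimes. Luk's theorem \cite{L} concerns two null hypersurfaces that meet transversally in a two-sphere. It takes as data smooth induced metrics obeying the Raychaudhuri equation, together with $\omega$ on that sphere. It yields a unique smooth vacuum metric in a future neighborhood of compact portions of the hypersurfaces.

As the second hypersurface, take the ingoing one through an early cut in the initial Schwarzschild spacetime. We obtain a vacuum metric on one side of our horizon, throughout the process, which is exactly Schwarzschild before the wave arrives. Reversing time and starting from a late cut, we obtain a metric on the exterior side which is exactly the final solution after the wave has passed. We do not claim both properties for a single spacetime. That would require matching transverse derivatives, which the charges (\ref{Q}) do not involve. The lower bound holds in any case.

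So far the duration has been the time during which the horizon is sheared. One may instead confine only the incident curvature. Define a \emph{burst of duration $s$} in the same way as a process, except that for $\tau\leq0$ the tidal tensor $R_{\mu A\nu B}\ell^\mu\ell^\nu$ is required to vanish instead of the shear. The horizon may then start to deform before the wave arrives. This problem also has an exact answer.

\begin{theorem}
Let $n=2$ and
\begin{equation}
\cE^\sharp(\delta,s)=\min_{0\leq\delta_0\leq\delta}\bigl[\ln\cosh\delta_0+\cE(\delta-\delta_0,s)\bigr].
\end{equation}
Under the null energy condition, every burst of duration $s$ satisfies $E\geq\cE^\sharp(\delta,s)$ everywhere. Conversely, if $E>\cE^\sharp(\delta,s)$ everywhere, a vacuum burst exists for arbitrary $\omega_\pm$.
\end{theorem}

The proof is given in the Appendix. For bursts the first condition in eqn (\ref{BH}) disappears, and $\cE^\sharp$ replaces $\cE$ in the second. As $s\to0$ we have $\delta_{\max}\to0$, so $\cE^\sharp\to\ln\cosh\delta$. In the impulsive limit, the least factor by which an area element must grow is thus $1/(1-|\mu|^2)$.

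\section{Summary}

We have determined which horizon transformations can be performed dynamically in a given time. The only obstruction is the pointwise bound (\ref{main}), with the explicit cost function (\ref{par1}), (\ref{par2}). It implies that the final area obeys
\[
A_+\geq\int_S e^{n\cE(\delta,s)}\,dA_- .
\]
Any growth strictly above the pointwise bound is realized in vacuum, with arbitrary initial and final diffeomorphism charges. In four dimensions the same holds for bursts of curvature, with $\cE^\sharp$ in place of $\cE$. The transformations shown in \cite{HSS} to carry charges can therefore all be produced as memory, and eqn (\ref{BH}) gives the time and the mass that each one requires.

\bigskip\noindent
{\bf\large APPENDIX}
\medskip

In this appendix we prove Theorem 2. Where the tidal tensor vanishes, the Jacobi fields are linear in the affine parameter $e^\tau$. Since the generators have no twist, for $\tau\leq0$ we have
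\begin{equation}
q=q_-(1+e^\tau B)^2 ,
\label{free}
\end{equation}
with $B$ self-adjoint for $q_-$ and $1+B>0$. Conversely, every such metric has vanishing tidal tensor.

Let $a_1,a_2$ be the eigenvalues of $1+B$. At $\tau=0$ we have $r=\sqrt{a_1a_2}$ and $1-y=\frac12(a_1^{-1}+a_2^{-1})$. Hence
\begin{equation}
\bar r(0)=\cosh\delta_0,\qquad \delta_0=\tfrac12\left|\ln(a_1/a_2)\right| ,
\end{equation}
where $\delta_0$ is the distance from $q_-$ to $\gamma(0)$. In eqn (\ref{LI}) we now have $I=E-\ln\cosh\delta_0$, and $L\geq|\delta-\delta_0|$ by the triangle inequality. Eqn (\ref{IL}) and the monotonicity of $\cE$ give $E\geq\cE^\sharp$. (If $\delta_0>\delta$, then already $E\geq\ln\cosh\delta\geq\cE^\sharp$.)

For the converse, consider the condition
\[
\ln\cosh(\lambda\delta)+\cE\bigl((1-\lambda)\delta,s\bigr)<E,\qquad 0\leq\lambda\leq1 .
\]
At each point its solutions form a non-empty interval, by the convexity of $\cE$. The condition is also open in $x$. A partition of unity therefore gives a smooth solution $\lambda(x)$. Put $H_0=\lambda H$ and $\delta_0=\lambda\delta$.

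Carry out the construction of Section 3 from the metric $\cosh^2\!\delta_0\;q_-e^{2H_0}$ to $q_+$, and regard $\xi$ in the interval $[0,\eta]$ as a variable. Normalize $r$ relative to $q_-$ as before. Then $\gamma=q_-e^{2H_0}$ on a fixed neighborhood of $\tau=0$. At the value $\xi(x)$ found in Section 3 we have
\[
\bar r(0)=\cosh\delta_0,\qquad \partial_\xi\bar r(0)<0,\qquad 0<y(0)<1 .
\]

We now replace the past of this solution. For $0<t<1$ define
\[
1+B=\frac{\cosh\delta_0}{1-t}\,e^{H_0}.
\]
At $\tau=0$ the metric (\ref{free}) then has $\gamma=q_-e^{2H_0}$, $\bar r=\cosh\delta_0$ and $y=t$. Write its conformal metric as $q_-e^{2\hat H(\tau)}$. Let $\chi$ be smooth, equal to one on $(-\infty,0]$ and zero on $[\frac12,\infty)$. For a small $\eta'>0$, use
\[
\gamma=q_-\exp\Bigl(2H_0+2\chi(\tau/\eta')\bigl(\hat H(\tau)-H_0\bigr)\Bigr)\qquad(\tau\leq\eta'),
\]
and solve eqn (\ref{R}) forward from eqn (\ref{free}).

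On $[0,\eta']$ we have $\hat H-H_0=O(\eta')$, and the same holds for its $t$-derivative. So $W$ and $\partial_tW$ stay bounded there as $\eta'\to0$, for $t$ in compact subsets of $(0,1)$. We must match $(\bar r,y)$ at $\tau=\eta'$ with the solution constructed backward. These two conditions on $(\xi,t)$ are an $O(\eta')$ perturbation, in the $C^1$ norm and uniformly on $S$, of
\[
\bar r(0;\xi)=\cosh\delta_0,\qquad y(0;\xi)=t .
\]
This system has a solution with non-zero Jacobian, because $\partial_\xi\bar r(0)<0$. The implicit function theorem gives smooth $\xi(x)$ and $t(x)$ for small $\eta'$.

The resulting $q$ is smooth and has vanishing tidal tensor outside $[0,s]$. The source in eqn (\ref{D}) is again $O(e^\tau)$ in the past, and the rotating pulses are unaffected. Their angles can thus be chosen as in Section 3 to give $\omega(s)=\omega_+$. This proves Theorem 2.

\end{document}
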